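\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{break}{\topsep}{\topsep}{\itshape}{}{\bfseries}{}{\newline}
{\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{break}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Screening, Segmenting and Sorting:\\ Surplus under Arbitrary Demand and Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist offers a menu of qualities in each segment of a market. We find the largest consumer surplus that a segmentation can deliver, in closed form, for every distribution of values and cost of quality with finite gains from trade. When values are atomless, all optimal segmentations induce the same allocation, and we give a formula for it. This removes the analyticity, smoothness and convexity assumptions from the main theorem of Bergemann, Heumann and Wang (2026), and solves the control problem in which that theorem ends. We then characterize all joint distributions of values and virtual values that segmentation can induce, and with them the entire set of consumer surplus and profit pairs. Majorization describes this set except in directions that penalize both sides of the market. There it can fail, and a two-dimensional constraint takes its place.

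\medskip\noindent\textsc{JEL Classification:} D42, D83, L12
\end{abstract}

\section{Introduction}

\subsection{Motivation and Results}

A seller with data on customers can divide them into groups and give each group its own line of products and prices. How much can consumers gain from the way the groups are drawn? Which divisions of the surplus can arise at all? For a single good, \cite{bbm15} answer both questions with formulas that hold whatever the distribution of values. We look for answers of the same generality when the seller screens with a menu of qualities, as in \cite{mr78}.

The leading result is Theorem 1 of \cite{bhw26}, henceforth BHW. It equates the value of the consumer-optimal segmentation with the value of a control problem: choose an inverse hazard rate to maximize expected local information rent under a majorization constraint. It also shows that a buyer's quality does not depend on her segment. The theorem assumes a real-analytic distribution with positive density on a bounded interval, and a smooth, strictly convex cost. BHW solve the control problem when demand and supply are both log-concave.

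Theorem \ref{thm:main} drops all of these assumptions and solves the problem. Values may have atoms, gaps, a singular part and unbounded support. The cost may be kinked or nonconvex, and only some qualities need be available. In every case the maximal consumer surplus is
\[
\int_0^\infty \min_{p}\Big\{\E\big[(v-p)^+\big]+\E\big[h(v,z)\one[v<p]\big]\Big\}\,dz ,
\]
where the expectation is over the aggregate market and $h(v,z)$ is computed from the cost function alone. For each $z$ there is a single number to choose. The minimizers yield the optimal allocation, which is unique whenever values are atomless.

The economic step behind the result is sorting. Across segments, a buyer with a low value may receive a better product than a buyer with a high value. We show that the market can always be segmented anew so that the same products are assigned in order of value and profit is unchanged. Consumers collect the whole efficiency gain.

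It is natural to hope that majorization also describes every other welfare outcome. It does not, and we find the constraint that does. Theorem \ref{thm:out} characterizes the joint distributions of values and virtual values that segmentations induce. Theorem \ref{thm:set} deduces the support function of the surplus set in all directions. It is in closed form unless both consumer surplus and profit carry negative weight. In that quadrant our general answer is an exact variational formula, which we solve only for iso-elastic cost and concave revenue (Proposition \ref{prop:iso}). Throughout we keep the assumption that utility is linear in the buyer's value.

Section \ref{sec:model} sets out the model, and Section \ref{sec:three} works through an example with three values. Section \ref{sec:opt} treats consumer-optimal segmentations and Section \ref{sec:set} the surplus set. Section \ref{sec:con} concludes. Proofs are in the appendix.

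\subsection{Related Literature}

We take the model, the local information rent and the majorization constraint from BHW. They also identify the cross-derivative condition that makes sorting profitable, and extend their reduction to objectives with nonnegative weight on consumers. They indicate how it adapts to finitely many values and weakly convex cost. In earlier versions, \cite{bhw24a} reduce the surplus set to segmentations into extremal markets, and \cite{bhw24b} show that optimal consumption is monotone across segments. \cite{hs22,hs23} ask when a multiproduct market attains the first-best bound on consumer surplus and when some segmentation is a Pareto improvement.

Pricing each increment of quality separately \citep{wil93} turns the model into one with a single good whose cost only the seller knows. The supply function then plays the role of the distribution of that cost. \cite{abmt24} study regret in this setting. \cite{dltz26} take finitely many values and costs, show that the surplus set is the projection of a flow polytope, and compute optimal segmentations in polynomial time. Their description is algorithmic. Theorem \ref{thm:set} gives it in closed form in three of the four quadrants of directions, and Theorem \ref{thm:out} is a counterpart of their flow constraints for arbitrary distributions. The finite markets in our proof are extremal markets of the kind used by them, by \cite{bhw24a} and by \cite{bbm15}.

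Several tools are classical. We use the ironing of \cite{mye81} and the rearrangement inequality of \cite{lor53}. Solving for a monotone multiplier one level at a time is familiar from isotonic regression \citep{bbbb72}. Finally, the majorization constraint has the form of Doob's maximal inequality, with the value as the maximum and the virtual value as the terminal value of a martingale. Our test functions extend those of \cite{ay79}; see \cite{rog93} for the joint laws that martingales generate.

\section{Model}\label{sec:model}

\paragraph{Payoffs and Menu Pricing}
A buyer with value $v\in\R_+$ who pays $p$ for quality $q\ge0$ obtains $vq-p$. The seller's cost is $c(q)\in[0,\infty]$, with infinite cost for unavailable qualities. We assume that $c$ is lower semicontinuous, $c(0)=0$, $c$ is finite at some $q>0$, and $c(q)/q\to\infty$. We also take $c(q)>0$ for $q>0$. This is a normalization, since adding $1$ to every value and $q$ to the cost and price of quality $q$ changes no payoff.

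The efficient surplus from value $v$ is
\[
s(v)\equiv\max_{q\ge0}\,[vq-c(q)].
\]
The largest maximizer is the \emph{supply} $Q(v)$, and the smallest is $Q_-(v)$. Both are nondecreasing, $Q$ is upper and $Q_-$ lower semicontinuous, $Q(0)=0$, and $s(v)=\int_0^vQ$.

By the envelope formula, a menu amounts to a nondecreasing allocation $q:\R_+\to\R_+$ and a constant $U_0\geq0$. Value $v$ obtains utility $U_0+\int_0^vq$, and the seller keeps the rest of $vq(v)-c(q(v))$.

\paragraph{Markets}
A \emph{market} $m$ is a probability distribution on $\R_+$ with finite mean. Its demand is $D_m(p)\equiv m[p,\infty)$, and $\E_m$ denotes expectation under $m$. Markets carry the Wasserstein distance $W_1$. The \emph{aggregate market} is $m^*$, with expectation $\E^*$. Our only assumption on it is that gains from trade are finite:
\[
S^*\equiv\E^*[s(v)]<\infty .
\]

\paragraph{Segmentations}
A \emph{segmentation} is a Borel probability measure $\sigma$ on markets with $\int m\,d\sigma(m)=m^*$. The seller posts an optimal menu in each segment, earning $\Pi(m)$ and leaving consumer surplus $U(m)$. Until Section \ref{sec:set}, the seller selects the optimal menu with the highest qualities. By Lemma \ref{lm:menu}, it exists and is best for consumers. The consumer-optimal segmentation solves
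\[
\overline U\equiv\sup_\sigma\int U(m)\,d\sigma(m).
\]

\section{The Three-Value Case}\label{sec:three}

Let $c(q)=q^2/2$, so that each buyer's quality equals her ironed virtual value $\phi$. Let the values be $(4,6,8)$, with masses $(30,5,10)$ in units of $1/45$.

\paragraph{Majorization Is Not Enough}
Before ironing, the virtual values of this market are
\begin{equation}\label{eq:ex}
\phi(4)=3,\qquad\phi(6)=2,\qquad\phi(8)=8 .
\end{equation}
They come from the aggregate inverse hazard rate, so they satisfy the majorization constraint. Yet no segmentation induces them. In any market the mean virtual value is at least the lowest value present. The mean in \eqref{eq:ex} is $4$, so almost every segment would have to contain value $4$. Value $6$ would then share a segment with value $4$ and could not receive a lower quality.

\paragraph{Sorting}
Now assign the same virtual values in order of value. Five units of value $4$ receive $\phi=2$, and the other $25$ units receive $\phi=3$, as does value $6$. Two segments implement this. One has masses $(5,2,3)$ and virtual values $(2,3,8)$. The other has masses $(25,3,7)$ and ironed virtual values $(3,3,8)$.

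Profit, $\E[\phi^2/2]$, is the same as under \eqref{eq:ex}. Consumer surplus, $\E[(v-\phi)\phi]$, rises from $130/45$ to $140/45$. Thus the gap between majorization and attainability is harmless to a designer who likes consumer surplus. It matters to one who dislikes it.

\section{Consumer-Optimal Segmentations}\label{sec:opt}

\subsection{Local Information Rents in an Arbitrary Market}

We define virtual values without reference to a density. Consider selling one good of cost $k\ge0$ in market $m$. Let
\[
L_m(k)\equiv\max_{p\ge k}\,(p-k)D_m(p),
\]
and let $P_m(k)$ be the smallest maximizer. The \emph{virtual value} of $v$ is the length of the range of costs at which $v$ is served:
\[
\phi_m(v)\equiv\int_0^\infty\one[P_m(k)\le v]\,dk .
\]
This is the positive part of the usual ironed virtual value.

\begin{lemma}[Virtual Values]\label{lm:vv}
The function $\phi_m$ is nondecreasing, $0\le\phi_m(v)\le v$, and $L_m(k)=\E_m[(\phi_m-k)^+]$ for all $k\geq0$. For every $p\ge0$,
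\begin{equation}\label{eq:doob}
\E_m\big[(v-\phi_m(v))\one[v\ge p]\big]\le\E_m\big[(v-p)^+\big],
\end{equation}
with equality if $p=P_m(k)$ for some $k$.
\end{lemma}

\begin{lemma}[Optimal Menus]\label{lm:menu}
Suppose $\E_m[s(v)]<\infty$. Then $\Pi(m)=\E_m[s(\phi_m)]$, and the allocations $Q(\phi_m)$ and $Q_-(\phi_m)$, with $U_0=0$, are optimal. Every optimal menu has $Q_-(\phi_m)\le q\le Q(\phi_m)$ almost surely, and leaves consumer surplus $\E_m[(v-\phi_m)q]$.
\end{lemma}

Hence $U(m)=\E_m[u(v,v-\phi_m(v))]$ in every market, regular or not, where
\[
u(v,h)\equiv h\,Q(v-h)
\]
is the \emph{local information rent} of BHW.

\subsection{Majorization and Sorting}

Let $T\equiv\{(v,\phi):0\le\phi\le v\}$, and let $\rho_m$ be the law of $(v,\phi_m(v))$ under $m$. The \emph{outcome} of a segmentation is $\pi=\int\rho_m\,d\sigma(m)$. It determines both payoffs:
\[
U(\pi)\equiv\E_\pi[(v-\phi)Q(\phi)],\qquad\Pi(\pi)\equiv\E_\pi[s(\phi)].
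\]
A distribution on $T$ with finite mean is \emph{attainable} if it is the outcome of a segmentation of its first marginal. We write $\mathcal P$ for the set of distributions on $T$ with first marginal $m^*$.

Integrating \eqref{eq:doob} shows that every outcome satisfies the \emph{majorization constraint}
\begin{equation}\label{eq:M}
\E_\pi\big[(v-\phi)\one[v\ge p]\big]\le\E_\pi\big[(v-p)^+\big]\qquad\text{for all }p\ge0 .
\end{equation}
A set $Z\subset T$ is \emph{sorted} if $\phi\le\phi'$ whenever $(v,\phi),(v',\phi')\in Z$ and $v<v'$. Majorization suffices when the buyers with $\phi<v$ are sorted.

\begin{proposition}[Sorted Outcomes]\label{prop:sorted}
Let $\pi$ be a distribution on $T$ with finite mean that satisfies \eqref{eq:M}. If $\pi$ is concentrated on $Z\cup\{\phi=v\}$ for a sorted set $Z$, then $\pi$ is attainable.
\end{proposition}

\begin{proposition}[Gains from Sorting]\label{prop:sort}
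Let $\pi\in\mathcal P$ satisfy \eqref{eq:M}, and let $\widehat\pi$ be the comonotone coupling of its marginals. Then $\widehat\pi$ is attainable, $\Pi(\widehat\pi)=\Pi(\pi)$, and $U(\widehat\pi)\ge U(\pi)$.
\end{proposition}

The rearrangement does not use the cost function. The same new segmentation preserves profit and weakly benefits consumers for all costs at once.

\subsection{The Main Result: A Formula for the Value of Segmentation}

Let $v(t)$, $t\in(0,1)$, be the quantile function of $m^*$. For a measurable function $h$ on $(0,1)$ with $0\le h(t)\le v(t)$, write $h\prec h^*$ if
\[
\int_{\{t\,:\,v(t)\ge p\}}h(t)\,dt\le\E^*[(v-p)^+]\qquad\text{for all }p\geq0 .
\]
When $m^*$ has a positive density and inverse hazard rate $h^*$, this is the constraint of BHW.

Suppose that each unit of $h$ has a shadow price $z\ge0$. Define
\[
h(v,z)\equiv\min\,\operatorname*{arg\,max}_{0\le h\le v}\,[u(v,h)-zh],\qquad h(v,\infty)\equiv0,
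\]
and, for $p\in[0,\infty]$,
\begin{equation}\label{eq:Mz}
M(z,p)\equiv\E^*\big[(v-p)^+\big]+\E^*\big[h(v,z)\one[v<p]\big].
\end{equation}
Let $p(z)$ be the smallest minimizer of $M(z,\cdot)$. It exists and is nondecreasing in $z$. Values at or above $p(z)$ face a shadow price of at least $z$, so the shadow price at $v$ is
\[
\mu(v)\equiv\int_0^\infty\one[p(z)\le v]\,dz .
\]

\begin{theorem}[Value of Segmentation]\label{thm:main}
For every aggregate market and cost function in Section \ref{sec:model}:
\begin{enumerate}
\item A consumer-optimal segmentation exists, and
\begin{equation}\label{eq:main}
\overline U=\max_{h\prec h^*}\int_0^1u(v(t),h(t))\,dt=\int_0^\infty\min_{p\in[0,\infty]}M(z,p)\,dz .
\end{equation}
\item In every optimal segmentation, outside a null set of buyers, a higher value receives a weakly higher quality, regardless of segment. There is a countable set $N$ such that, in every optimal segmentation, almost every buyer with value $v\notin N$ receives
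\begin{equation}\label{eq:q}
q(v)=Q\big(v-h(v,\mu(v))\big).
\end{equation}
In particular, if $m^*$ is atomless, all optimal segmentations induce the allocation \eqref{eq:q}.
\end{enumerate}
\end{theorem}

\paragraph{Comparison with the Smooth Case}
Suppose $m^*$ is atomless. The first equality in \eqref{eq:main} is then the formula of BHW. If $Q$ is strictly increasing, \eqref{eq:q} also pins down the virtual value in every segment as $\phi(v)=v-h(v,\mu(v))$.

Suppose further that $Q$ has a positive derivative on $(0,\infty)$. For $v>0$ we have $\phi(v)>0$. The first-order condition is $\mu(v)\ge Q(\phi)-(v-\phi)Q'(\phi)$, with equality if $\phi<v$. As $\mu$ is nondecreasing, two different values cannot share the same $\phi$. No segment is ironed, and we recover their conclusion that inverse hazard rates agree across segments.

\paragraph{Unit Demand}
Let only quality $1$ be available, at cost $k$. Then $h(v,z)=(v-k)^+$ for $z<1$ and $h(v,z)=0$ otherwise. Formula \eqref{eq:main} becomes $\E^*[(v-k)^+]-L_{m^*}(k)$, efficient surplus less uniform monopoly profit, as in \cite{bbm15}.

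\paragraph{Three Values}
In Section \ref{sec:three}, $h(v,z)=(v-z)^+/2$ and
\[
9\min_pM(z,p)=\min\big\{10,\ 3(4-z)^++\tfrac12(6-z)^+\big\}.
\]
So $\overline U=206/63$, against $200/63$ without segmentation. The shadow price at both lower values is $10/7$, and they receive qualities $19/7$ and $26/7$.

\section{The Surplus Set}\label{sec:set}

\subsection{Which Outcomes Are Attainable?}

Majorization ignores that, within a segment, the buyers above $v$ must have virtual values at least as high as that of $v$. To record this we let the multiplier depend on $\phi$ as well as $v$. Let $\mathcal G$ be the set of continuously differentiable functions $G:\R_+^2\to\R_+$ of at most linear growth that are nondecreasing in both arguments and convex in the first. Write $G_v$ for the derivative in the first argument, which is necessarily bounded.

\begin{theorem}[Attainable Outcomes]\label{thm:out}
A distribution $\pi$ on $T$ with finite mean is attainable if and only if
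\begin{equation}\label{eq:G}
\E_\pi\big[(v-\phi)\,G_v(v,\phi)\big]\le\E_\pi\big[G(v,\phi)\big]\qquad\text{for all }G\in\mathcal G .
\end{equation}
\end{theorem}

The functions $G$ that do not depend on $\phi$ give back \eqref{eq:M}, by smoothing $(v-p)^+$. The cost function does not appear in \eqref{eq:G}, so one set of inequalities serves every technology.

\subsection{All Welfare Weights}

We now allow the seller to choose, possibly at random, among all optimal menus. The \emph{surplus set} $\mathcal S$ consists of the resulting pairs of aggregate consumer surplus and profit. Its support function is
\[
H(a,b)\equiv\sup_{(U,\Pi)\in\mathcal S}[aU+b\Pi].
\]
Define
\[
w_{a,b}(v,\phi)\equiv\max\big\{a(v-\phi)Q(\phi),\ a(v-\phi)Q_-(\phi)\big\}+b\,s(\phi).
\]
Let $h_b(v,z)$ be the smallest maximizer of $u(v,h)+b\,s(v-h)-zh$ over $h\in[0,v]$. Let $M_b$ be given by \eqref{eq:Mz} with $h_b$ in place of $h$.

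\begin{theorem}[Surplus Set]\label{thm:set}
The set $\mathcal S$ is compact and convex.
\begin{enumerate}
\item For every $(a,b)\in\R^2$,
\[
H(a,b)=\inf_{G\in\mathcal G}\ \E^*\Big[\max_{0\le\phi\le v}\big\{w_{a,b}(v,\phi)+G(v,\phi)-(v-\phi)G_v(v,\phi)\big\}\Big].
\]
\item For every $b\in\R$,
\begin{equation}\label{eq:Hb}
H(1,b)=bS^*+\int_0^\infty\min_{p\in[0,\infty]}M_b(z,p)\,dz .
\end{equation}
Also $H(0,-1)=-\Pi(m^*)$, and $H(a,b)=bS^*$ if $a\le0\le b$.
\item If $a<0$ and $b<0$, the maximum of $\E_\pi[w_{a,b}]$ over $\pi\in\mathcal P$ satisfying \eqref{eq:M} can strictly exceed $H(a,b)$. It does so in the market of Section \ref{sec:three} at $(a,b)=(-1,-4)$.
\end{enumerate}
\end{theorem}

\subsection{The Case of Iso-Elastic Cost}

For power costs the remaining quadrant can be solved as well. Let $c(q)=q^\gamma/\gamma$ with $\gamma>1$, so that supply has elasticity $e\equiv1/(\gamma-1)$. For $\alpha>0$, let $\check\psi$ be the convex envelope on $[0,1]$ of
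\[
\psi(r)\equiv\alpha(1-r)r^e+\frac{r^{1+e}}{1+e}.
\]

\begin{proposition}[Lower Boundary with Iso-Elastic Cost]\label{prop:iso}
Suppose $m^*$ has a continuous positive density on $[\underline v,\overline v]$, and revenue $R(p)\equiv pD_{m^*}(p)$ is concave there. Let $h^*$ be its inverse hazard rate and $r(v)\equiv(1-h^*(v)/v)^+$. Then
\[
\min_{(U,\Pi)\in\mathcal S}[\alpha U+\Pi]=\E^*\big[v^{1+e}\,\check\psi(r(v))\big].
\]
\end{proposition}

For example, take uniform values on $[0,1]$ and quadratic cost. The minimum is attained without segmentation, at $(1/24,1/12)$, for $\alpha\le1/2$. It equals $5/48$ for $\alpha\ge1/2$. For $b\le1$, \eqref{eq:Hb} gives $H(1,b)=b/6+(1-b)^2/(18-12b)$. Differentiating in $b$ traces the right boundary, and we obtain the whole surplus set:
\[
\mathcal S=\Big\{(U,\Pi):\ \Pi=\tfrac{1+y^2}{12}\ \text{for some }y\in[0,1],\quad0\le U\le\tfrac{(1-y)(1+3y)}{24},\quad U+2\Pi\ge\tfrac5{24}\Big\}.
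\]

\section{Conclusion}\label{sec:con}

The reduction of the consumer-optimal segmentation to a majorization problem needs no regularity of demand or cost. It follows because the products sold under any segmentation can be reassigned in order of value at no loss to the seller. The reduced problem separates into one-dimensional minimizations, which give both its value and its allocation. Objectives that reward misallocation require the stronger constraint \eqref{eq:G}.

Two questions remain. We have no closed form for the lower left boundary of the surplus set under general primitives. Our proofs also rely on utility being linear in the buyer's value, and we do not know how far the sorting argument extends to other single-crossing preferences.

\appendix
\numberwithin{equation}{section}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\section{Appendix}

We prove Theorem \ref{thm:out} before the results of Section \ref{sec:opt} that rest on it. Three standard facts are used repeatedly.

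\begin{enumerate}
\item[(F1)] Let $X$ be compact and convex, $Y$ convex, and $f$ real-valued, affine in each argument and upper semicontinuous (usc) in $x$. Then $\max_X\inf_Yf=\inf_Y\max_Xf$ \citep{fan53}.
\item[(F2)] The set $\mathcal P$ is convex and weakly compact. If $w$ is usc on $T$ and $|w|\le C(1+v+s(v))$, then $\pi\mapsto\E_\pi[w]$ is usc on $\mathcal P$, with maximum $\E^*[\max_\phi w(v,\phi)]$. The map $\pi\mapsto\E_\pi[(v-\phi)\one[v\ge p]]$ is continuous on $\mathcal P$. Indeed, the first marginal is fixed, so approximating the indicator by continuous functions of $v$ approximates the map uniformly.
\item[(F3)] The comonotone coupling of two distributions is the joint law of their quantile functions. It is the only coupling concentrated on a sorted set, and it maximizes the probability of every product of upper half-lines.
\end{enumerate}
By convexity of $s$, we have $0\le(v-\phi)Q(\phi)+s(\phi)\le s(v)$ on $T$. So (F2) applies to every $w_{a,b}$.

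\begin{proof}[Proof of Lemma \ref{lm:vv}]
We drop the subscript $m$. Since $D$ is usc and $pD(p)\to0$, the price $P(k)$ exists and $L(k)\to0$. Also $L(k)=\sup_{p\ge0}(p-k)D(p)$ is convex with subgradient $-D(P(k))$. Hence $L(k)=\int_k^\infty D(P(y))\,dy$.

Suppose $k<k'$ and $p'\equiv P(k')<p\equiv P(k)$. Then $(p-k)D(p)>(p'-k)D(p')$ and $(p'-k')D(p')\ge(p-k')D(p)$. Adding gives $D(p)>D(p')$, which is impossible. So $P$ is nondecreasing.

Clearly $\phi$ is nondecreasing, and $\phi(v)\le v$ because $P(k)\ge k$. Monotonicity of $P$ gives $(\phi(v)-k)^+=\int_k^\infty\one[P(y)\le v]\,dy$, so $\E[(\phi-k)^+]=L(k)$.

Call $(p,k)$ matched if $\phi\ge k$ on $[p,\infty)$ and $\phi\le k$ on $[0,p)$. For a matched pair,
\[
\E\big[(\phi-k)\one[v\ge p]\big]=L(k)\ge(p-k)D(p),
\]
which rearranges to \eqref{eq:doob}. Every pair $(p,\phi(p))$ is matched. So is every pair $(P(k),k)$, and for these the inequality is an equality.
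\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:menu}]
Given a menu, let $A_x\equiv\{v:q(v)>x\}$, an upper half-line or the empty set. By Tonelli's theorem and \eqref{eq:doob}, consumer surplus is
\begin{equation}\label{eq:rent}
U_0+\int_0^\infty\E\big[(v-\inf A_x)^+\big]\,dx\ \ge\ \int_0^\infty\E\big[(v-\phi)\one_{A_x}\big]\,dx=\E[(v-\phi)q].
\end{equation}
Profit is expected total surplus less consumer surplus, so it is at most $\E[\phi q-c(q)]\le\E[s(\phi)]$. This bound is attained if and only if \eqref{eq:rent} is an equality and $q(v)$ maximizes $\phi(v)q-c(q)$ almost surely.

Take $U_0=0$ and $q=Q(\phi)$ or $q=Q_-(\phi)$. As $Q(0)=0$, each nonempty $A_x$ is of the form
\[
\{\phi\ge\kappa\}=\bigcap_{0\le k<\kappa}[P(k),\infty)\quad\text{with }\kappa>0,\qquad\text{or}\qquad\{\phi>\kappa\}=\bigcup_{k>\kappa}[P(k),\infty).
\]
The identity $\E[(v-\phi)\one_A]=\E[(v-\inf A)^+]$ holds for $A=[P(k),\infty)$ by Lemma \ref{lm:vv}, and it passes to these monotone limits. So \eqref{eq:rent} is an equality and the bound is attained.
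\end{proof}

\begin{lemma}[Limits of Outcomes]\label{lm:closed}
If $\pi_n$ is attainable and $\pi_n\to\pi$ in $W_1$, then $\pi$ is attainable.
\end{lemma}

\begin{proof}
We first show that $m_n\to m$ in $W_1$ implies $\rho_{m_n}\to\rho_m$ weakly. Fix $k$. Since $L_m(k)=\sup_{p\ge k}(p-k)\,m(p,\infty)$, the portmanteau theorem gives $\liminf L_{m_n}(k)\ge L_m(k)$. For the reverse inequality, pass to any subsequence along which $p_n\equiv P_{m_n}(k)$ converges in $[k,\infty]$. If the limit $p$ is finite, then $\limsup D_{m_n}(p_n)\le D_m(p)$. If it is infinite, then $p_nD_{m_n}(p_n)\to0$ by uniform integrability. Hence $L_{m_n}(k)\to L_m(k)$.

By Lemma \ref{lm:vv}, the right derivative of the convex function $L_m$ at $k$ is $-m(\phi_m>k)$. So the laws of the virtual values converge weakly. By (F3), so do the couplings $\rho_{m_n}$.

Now write $\pi_n=\int\rho_m\,d\sigma_n$. The first marginals of $\pi_n$ are uniformly integrable. So there is a continuous $\Psi\ge0$ with $\Psi(v)/v\to\infty$ and $\sup_n\int\E_m[\Psi]\,d\sigma_n<\infty$. The sets $\{m:\E_m[\Psi]\le K\}$ are $W_1$-compact, so $(\sigma_n)$ is tight by Markov's inequality. Let $\sigma$ be a weak limit point. For bounded continuous $g$, the map $m\mapsto\int g\,d\rho_m$ is bounded and continuous. Therefore $\pi=\int\rho_m\,d\sigma$.
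\end{proof}

For $J:[k,\infty)\to\R_+$, the \emph{envelope} $\Gamma$ of $J$ is the supremum of the nondecreasing affine functions that lie below $J$ on $[k,\infty)$. It is finite, nonnegative, nondecreasing and convex on $\R_+$. We write $\Gamma'$ for its right derivative.

\begin{lemma}[Tangents to the Envelope]\label{lm:env}
Let $v\ge k$. Let $\ell$ be affine, with $\ell(v)\ge J(v)$ and $\ell(p)\le J(p)$ for all $p>v$. Then $\ell(\phi)\ge\Gamma(v)-(v-\phi)\Gamma'(v)$ for all $\phi\le v$.
\end{lemma}

\begin{proof}
Since $\ell(v)\ge\Gamma(v)$, it suffices to show that the slope $\beta$ of $\ell$ is at most $\Gamma'(v)$. Suppose it is larger. The line $p\mapsto\Gamma(v)+\beta(p-v)$ is then increasing. For $p\le v$ it lies below the tangent to $\Gamma$ at $v$, and for $p>v$ it lies below $\ell$. So it lies below $J$, and therefore below $\Gamma$. This forces $\Gamma'(v)\ge\beta$, a contradiction.
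\end{proof}

\begin{lemma}[From One Dimension to Two]\label{lm:tests}
Under the hypotheses of Proposition \ref{prop:sorted}, $\pi$ satisfies \eqref{eq:G}.
\end{lemma}

\begin{proof}
Fix $G\in\mathcal G$. For $p\geq0$ put
\[
\kappa(p)\equiv\min\big\{p,\ \inf\{\phi':(v',\phi')\in Z,\ v'\ge p\}\big\},\qquad J(p)\equiv G(p,\kappa(p)),
\]
and let $\Gamma$ be the envelope of $J$. If $(v,\phi)\in Z$, then $\kappa(v)\le\phi\le\kappa(p)$ for all $p>v$. The tangent $\ell(p)\equiv G(v,\phi)+(p-v)G_v(v,\phi)$ thus satisfies $\ell(v)\ge J(v)$, and $\ell(p)\le G(p,\phi)\le J(p)$ for $p>v$. Lemma \ref{lm:env} gives
\[
G(v,\phi)-(v-\phi)G_v(v,\phi)\ge\Gamma(v)-(v-\phi)\Gamma'(v).
\]
This also holds when $\phi=v$, because $G(v,v)\ge J(v)\ge\Gamma(v)$.

As $J$ has linear growth, $\Gamma'(v)=\nu[0,v]$ for a finite measure $\nu$ on $\R_+$. The right side above equals
\[
\Gamma(0)+\int\big\{(v-p)^+-(v-\phi)\one[v\ge p]\big\}\,d\nu(p).
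\]
Its expectation under $\pi$ is nonnegative by \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:out} and Proposition \ref{prop:sorted}]
By Lemmas \ref{lm:vv} and \ref{lm:tests}, every $\rho_m$ satisfies \eqref{eq:G}. Integrating over segments proves necessity. Proposition \ref{prop:sorted} will follow from Lemma \ref{lm:tests} and sufficiency, which we prove in four steps. Let $\pi$ satisfy \eqref{eq:G}.

\emph{Step 1: Ladders.} A \emph{ladder} is a distribution on finitely many points $(v_i,\phi_i)\in T$, with $v_1<\dots<v_n$ and $\phi_1\le\dots\le\phi_n$, such that $\E[\phi\mid v\ge v_i]=v_i$ for each $i$. If $m$ is its first marginal, then $(v_i-k)D_m(v_i)=\E[(\phi-k)\one[v\ge v_i]]$. Maximizing over $i$ gives $L_m(k)=\E[(\phi-k)^+]$. So $\phi$ and $\phi_m$ have the same law, and by (F3) the ladder equals $\rho_m$. Every finite mixture of ladders is therefore attainable.

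\emph{Step 2: A value function.} Let $\xi:T\to\R$ be $1$-Lipschitz for the $\ell^1$ norm, with nonnegative expectation under every ladder. We will show that $\E_\pi[\xi]\ge0$. For $p\ge k\ge0$, let $J(p,k)$ be the infimum of $\E[\xi]$ over ladders with $v_1=p$ and $\phi_1\ge k$. The point mass at $(p,p)$ is such a ladder, so
\[
0\le J(p,k)\le\xi(p,p)\le\xi(0,0)+2p .
\]
Let $\Gamma(\cdot,k)$ be the envelope of $J(\cdot,k)$, with right derivative $\Gamma_v$. Since $J$ is nondecreasing in $k$, so is $\Gamma$. Moreover $\Gamma(v,k)\le\xi(0,0)+2\max\{v,k\}$, so $0\le\Gamma_v\le2$. We claim that
\begin{equation}\label{eq:dom}
\xi(v,k)\ge\Gamma(v,k)-(v-k)\Gamma_v(v,k)\qquad\text{for all }(v,k)\in T .
\end{equation}

For $v=k$ this follows from $\xi(v,v)\ge J(v,v)$. Let $k<v<p$, and take a ladder with $v_1=p$ and $\phi_1\ge k$. Give it weight $(v-k)/(p-k)$, and put the remaining weight on $(v,k)$. The mean of $\phi$ is now $v$, so the result is again a ladder. Hence
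\[
J(v,k)\le\frac{p-v}{p-k}\,\xi(v,k)+\frac{v-k}{p-k}\,J(p,k).
\]
This says that the affine function with $\ell(k)=\xi(v,k)$ and $\ell(v)=J(v,k)$ satisfies $\ell(p)\le J(p,k)$ for all $p>v$. Lemma \ref{lm:env} gives \eqref{eq:dom}.

\emph{Step 3: Smoothing.} Let $X$ and $Y$ be independent, with a smooth density compactly supported in $(0,\delta)$. Put $G(v,\phi)\equiv\E[\Gamma(v+X+Y,\phi+Y)]$. This is a convolution with a smooth kernel, and $G\in\mathcal G$. For $(v,\phi)\in T$, apply \eqref{eq:dom} at $(v+X+Y,\phi+Y)$ and use $X\Gamma_v\le2\delta$:
\[
G(v,\phi)-(v-\phi)G_v(v,\phi)\le\E[\xi(v+X+Y,\phi+Y)]+2\delta\le\xi(v,\phi)+5\delta .
\]
By \eqref{eq:G}, $\E_\pi[\xi]\ge-5\delta$. As $\delta$ is arbitrary, $\E_\pi[\xi]\ge0$.

\emph{Step 4: Separation.} Let $\mathcal L$ be the set of finite mixtures of ladders. Subtracting constants, we have shown that $\inf_{\pi'\in\mathcal L}\E_{\pi'}[\xi]\le\E_\pi[\xi]$ for every $1$-Lipschitz $\xi$. The $1$-Lipschitz functions vanishing at the origin form a compact convex set under locally uniform convergence. By the Kantorovich--Rubinstein formula and (F1),
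\[
\inf_{\pi'\in\mathcal L}W_1(\pi',\pi)=\max_\xi\inf_{\pi'\in\mathcal L}\big(\E_{\pi'}[\xi]-\E_\pi[\xi]\big)\le0 .
\]
Step 1 and Lemma \ref{lm:closed} now show that $\pi$ is attainable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sort}]
Under $\pi$ we have $\phi\le v$. The quantile functions are ordered in the same way, so $\widehat\pi\in\mathcal P$. By (F3), passing to $\widehat\pi$ weakly raises
\[
\E_\pi[\phi\one[v\ge p]]=\int_0^\infty\pi(v\ge p,\ \phi>y)\,dy .
\]
So $\widehat\pi$ satisfies \eqref{eq:M}, and it is attainable by Proposition \ref{prop:sorted}. Profit depends only on the law of $\phi$. Finally,
\[
U(\pi)=\int_0^\infty\!\!\int_0^\infty\big[\pi(v>y,\ Q(\phi)>x)-\pi(\phi>y,\ Q(\phi)>x)\big]\,dy\,dx .
\]
Passing to $\widehat\pi$ weakly raises the first probability and leaves the second unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and of \eqref{eq:Hb}]
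Fix $b\in\R$ and write $w\equiv w_{1,b}$. Theorem \ref{thm:main} is the case $b=0$.

\emph{Step 1: The relaxation is exact.} By (F2), $\E_\pi[w]$ attains a maximum $W$ over those $\pi\in\mathcal P$ that satisfy \eqref{eq:M}. This set contains every outcome. By Proposition \ref{prop:sort}, some maximizer is comonotone and attainable. So an optimal segmentation exists and $H(1,b)=W$.

That maximizer is the law of $(v(t),v(t)-h(t))$ for some $h\prec h^*$. Conversely, every $h\prec h^*$ defines in this way an element of $\mathcal P$ satisfying \eqref{eq:M}. This proves the first equality in \eqref{eq:main}.

\emph{Step 2: The pointwise problem.} Let
\[
B(v,z)\equiv\max_{0\le h\le v}[w(v,v-h)-zh].
\]
This function is usc. It is convex in $z$, with right derivative $-h_b(v,z)$. So $h_b$ is Borel and nonincreasing in $z$. Since $w(v,v-h)-w(v,v)\le(1+|b|)Q(v)h$, we have $h_b(v,z)=0$ for large $z$. Therefore
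\begin{equation}\label{eq:B}
B(v,z)=b\,s(v)+\int_z^\infty h_b(v,y)\,dy .
\end{equation}

The function $M_b(z,\cdot)$ is lower semicontinuous on $[0,\infty]$, so it has a smallest minimizer $p(z)$. For $p<p'$, the difference $M_b(z,p')-M_b(z,p)$ is nonincreasing in $z$. Hence $p(z)$ is nondecreasing. Put
\[
\overline W\equiv bS^*+\int_0^\infty M_b(z,p(z))\,dz .
\]
This is finite, as it is at most $\E^*[B(v,0)]$.

\emph{Step 3: $W\le\overline W$.} The set $\{z:p(z)\le v\}$ is an initial interval, of length $\mu(v)$. By the definition of $B$ and \eqref{eq:B},
\begin{equation}\label{eq:pt}
w(v,\phi)\le b\,s(v)+\int_0^\infty\Big\{h_b(v,z)\one[v<p(z)]+(v-\phi)\one[v\ge p(z)]\Big\}\,dz .
\end{equation}
Let $Z^*$ be the set of points at which \eqref{eq:pt} is an equality. If $\mu(v)<\infty$, then $(v,\phi)\in Z^*$ exactly when $\phi$ maximizes $w(v,\phi)+\mu(v)\phi$ over $[0,v]$. If $\mu(v)=\infty$, then $(v,\phi)\in Z^*$ exactly when $\phi=v$.

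Take expectations in \eqref{eq:pt} and apply \eqref{eq:M} at each finite $p(z)$. This gives $\E_\pi[w]\le\overline W$, and equality requires $\pi(Z^*)=1$.

\emph{Step 4: $W\ge\overline W$.} For $p_1<\dots<p_n$ and $\lambda_1,\dots,\lambda_n\ge0$, consider the Lagrangian
\[
\E_\pi[w]+\sum_i\lambda_i\Big(\E^*[(v-p_i)^+]-\E_\pi\big[(v-\phi)\one[v\ge p_i]\big]\Big).
\]
By (F1) and (F2), $W$ is the infimum, over all such finite families, of the maximum of the Lagrangian on $\mathcal P$. Let $P(z)$ take the values $p_1,\dots,p_n$ on successive intervals of lengths $\lambda_1,\dots,\lambda_n$, and the value $\infty$ afterwards. Maximizing pointwise and using \eqref{eq:B}, we find that the maximum is
\[
\E^*\Big[B\Big(v,\sum_i\lambda_i\one[v\ge p_i]\Big)\Big]+\sum_i\lambda_i\E^*[(v-p_i)^+]=bS^*+\int_0^\infty M_b(z,P(z))\,dz\ \ge\ \overline W .
\]
Hence $W=\overline W$, which proves \eqref{eq:Hb} and \eqref{eq:main}.

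\emph{Step 5: The allocation.} By Steps 3 and 4, the outcome of every optimal segmentation is concentrated on $Z^*$. Take $(v,\phi),(v',\phi')\in Z^*$ with $v<v'$. We claim that $Q(\phi)\le Q(\phi')$.

This is clear unless $\phi>\phi'$. In that case $\phi'<\phi\le v<v'$. So $\mu(v)\le\mu(v')<\infty$, and both virtual values are feasible for both buyers. Adding the two optimality conditions gives
\[
(v'-v)\big(Q(\phi)-Q(\phi')\big)+\big(\mu(v')-\mu(v)\big)(\phi-\phi')\le0 .
\]
Both terms are nonnegative, so $Q(\phi)=Q(\phi')$, which proves the claim.

The sets $\{Q(\phi):(v,\phi)\in Z^*\}$ therefore span intervals with disjoint interiors. They are singletons for all $v$ outside a countable set $N$. Since $(v,v-h_b(v,\mu(v)))\in Z^*$, we obtain \eqref{eq:q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:set}]
Let $\mathcal A$ be the set of attainable elements of $\mathcal P$. It is convex and compact by Theorem \ref{thm:out} and (F2). By Lemma \ref{lm:menu}, $(U,\Pi)\in\mathcal S$ if and only if, for some $\pi\in\mathcal A$,
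\[
\Pi=\E_\pi[s(\phi)],\qquad\E_\pi[(v-\phi)Q_-(\phi)]\le U\le\E_\pi[(v-\phi)Q(\phi)].
\]
The three expectations are affine in $\pi$. They are continuous, lower semicontinuous and usc, respectively. So $\mathcal S$ is compact and convex, and $H(a,b)=\max_{\mathcal A}\E_\pi[w_{a,b}]$.

\emph{Part 1.} The set $\mathcal G$ is a convex cone. By Theorem \ref{thm:out}, $\inf_G\E_\pi[G-(v-\phi)G_v]$ equals $0$ on $\mathcal A$ and $-\infty$ on the rest of $\mathcal P$. Thus
\[
H(a,b)=\max_{\pi\in\mathcal P}\,\inf_{G\in\mathcal G}\,\E_\pi\big[w_{a,b}+G-(v-\phi)G_v\big].
\]
The integrand is usc. Now apply (F1) and (F2).

\emph{Part 2.} Equation \eqref{eq:Hb} was proved above. The seller can post the aggregate menu in every segment, so $\Pi\ge\Pi(m^*)$, with equality when there is no segmentation. Also $U\ge0$ and $\Pi\le S^*$, with equality in both when values are fully revealed.

\emph{Part 3.} In the example,
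\[
-w_{-1,-4}(v,\phi)=v\phi+\phi^2=\Big(\phi-\frac{10-v}2\Big)^2-\frac{(10-v)^2}4+10\phi .
\]
Constraint \eqref{eq:M} at $p=8$ forces $\phi=8$ when $v=8$. At $p=4$ it gives $\E_\pi[\phi]\ge4$. The assignment \eqref{eq:ex} satisfies \eqref{eq:M}, has $\E_\pi[\phi]=4$, and makes the square vanish at $v=4$ and $v=6$. It is therefore the unique optimum under \eqref{eq:M}. By Section \ref{sec:three} it is not in $\mathcal A$. Since the maximum over $\mathcal A$ is attained, that maximum is strictly smaller.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Here $\alpha U(\pi)+\Pi(\pi)=\E_\pi[v^{1+e}\psi(\phi/v)]$. Let $p^*>0$ maximize $R$ on $[\underline v,\overline v]$. Below $p^*$ we have $r=0$, and on $[p^*,\overline v)$ we have $r/(1-r)=-R'/D_{m^*}$. So $r$ is continuous and nondecreasing, with $r(\overline v)=1$. Moreover,
\begin{equation}\label{eq:tight}
\E^*\big[v\,r(v)\one[v\ge x]\big]=R(\max\{x,p^*\})\ge R(x).
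\end{equation}
Note that \eqref{eq:M} can be written as $\E_\pi[\phi\one[v\ge x]]\ge x\,\pi(v\ge x)$.

\emph{Lower bound.} Since $\psi\ge0=\psi(0)$, the envelope $\check\psi$ is nondecreasing. Let $\check\psi'$ be its right derivative, or left derivative at $1$. Then $\lambda(v)\equiv v^e\check\psi'(r(v))\one[v\ge p^*]$ is bounded, nonnegative and nondecreasing, and
\[
v^{1+e}\psi(\phi/v)\ge v^{1+e}\check\psi(r(v))+\lambda(v)\big(\phi-v\,r(v)\big).
\]
Almost everywhere, $\lambda$ is a positive mixture of indicators $\one[v\ge x]$ with $x\ge p^*$. By \eqref{eq:M} and \eqref{eq:tight}, the last term has nonnegative expectation under every outcome.

\emph{Attainment.} The sign of $\psi''(r)$ is that of $\alpha(e-1)+(1-\alpha(1+e))r$, which changes at most once. There are thus two cases.

\emph{Case 1: for some $k\in[0,1]$, $\check\psi=\psi$ on $[0,k]$ and $\check\psi$ is affine on $[k,1]$.} If $r(v)\le k$, set $\phi=vr(v)$. Otherwise draw $\phi$ from $\{kv,v\}$ with mean $vr(v)$. This attains the lower bound, and it satisfies \eqref{eq:M} by \eqref{eq:tight}. Buyers with $\phi<v$ have $\phi=v\min\{r(v),k\}$, which is nondecreasing. Proposition \ref{prop:sorted} applies.

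\emph{Case 2: for some $k\in(0,1)$, $\check\psi$ is affine on $[0,k]$ and $\check\psi=\psi$ on $[k,1]$.} Let $\widehat v$ be the smallest $v\ge p^*$ with $r(v)\ge k$. If $\widehat v=p^*$, the unsegmented market attains the bound. Otherwise $r(\widehat v)=k$. Put
\[
R_0(v)\equiv R(\widehat v)\,(\widehat v/v)^{k/(1-k)},
\]
so that $R_0'(\widehat v)=R'(\widehat v)$. On $[p^*,\widehat v]$, the function $-R'$ is nonnegative and nondecreasing, and $-R_0'$ is positive and decreasing. So $R'/R_0'$ is the distribution function of a probability measure $\tau$ on $[p^*,\widehat v]$.

For $p\in[p^*,\widehat v]$, let $m_p$ be the finite measure with demand $R_p(v)/v$, where
\[
R_p(v)\equiv\begin{cases}
R(v)R_0(p)/R(p^*), & v\le p^*;\\
R_0(\max\{v,p\}), & p^*\le v\le\widehat v;\\
R(v), & v\ge\widehat v .
\end{cases}
\]
On $[p^*,\widehat v]$, the function $\int R_p\,d\tau(p)$ has derivative $\tau[p^*,v]R_0'(v)=R'(v)$ almost everywhere, and it agrees with $R$ at $\widehat v$. It therefore equals $R$ on that interval, and hence everywhere. So $\int m_p\,d\tau(p)=m^*$.

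In $m_p$, assign $\phi=v\max\{k,r(v)\}\one[v\ge p]$. This assignment is sorted, and differentiation in $x$ shows that
\[
\int\phi\,\one[v\ge x]\,dm_p=R_p(\max\{x,p^*\})\ge R_p(x).
\]
By Lemma \ref{lm:tests}, each of these measures satisfies \eqref{eq:G}. So does their mixture $\pi$ under $\tau$, which is attainable by Theorem \ref{thm:out}.

Integrating the last display against $\tau$ and comparing with \eqref{eq:tight} gives $\E_\pi[\phi\mid v]=vr(v)$. Also $\phi\in\{0,kv\}$ for $v<\widehat v$, and $\phi=vr(v)$ for $v\ge\widehat v$. So $\pi$ attains the lower bound.
\end{proof}

\end{document}
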